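# A short proof of the sharp integrability threshold for measure equivalence between integer lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao proved that, for $n>m$, no measure equivalence from $\mathbb Z^n$ to $\mathbb Z^m$ is $t^{m/n}/(\log t\cdots\log^{(k)}t)$-integrable. We give a one-page proof using the pigeonhole principle, the triangle inequality and Tonelli's theorem. With a short verification of the known matching construction, this recovers Jiao's whole classification. The same argument gives a necessary and sufficient integral test for every concave integrability function.

## 1. Introduction

### Definitions

Null sets are ignored throughout. We write $|\cdot|$ for the sup norm and $e_1,\dots,e_n$ for the standard basis of $\mathbb Z^n$.

A *measure equivalence coupling* from $G=\mathbb Z^n$ to $H=\mathbb Z^m$ is a nonzero standard $\sigma$-finite measure space $(\Omega,\mu)$ with commuting, free, measure-preserving actions of $G$ and $H$, together with fundamental domains $Y$ and $X$ of finite measure:
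$$\Omega=\bigsqcup_{g\in G}gY=\bigsqcup_{h\in H}hX .$$
We normalize $\mu(X)=1$. For $g\in G$ and $x\in X$, let $\kappa(g,x)$ be the unique $h\in H$ with $hgx\in X$, and write $g\star x=hgx$. Then $\star$ is a measure-preserving action of $G$ on $X$, and
$$\kappa(g+g',x)=\kappa(g,g'\star x)+\kappa(g',x).\tag{1}$$

A *gauge* is a nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$. The coupling is *$\varphi$-integrable* if for every $g\in G$ there is $c_g>0$ with
$$\int_X\varphi\big(|\kappa(g,x)|/c_g\big)\,d\mu(x)<\infty .$$
This does not depend on the choice of norm, and it is unaffected if $\varphi$ is changed by a bounded function. Nothing is required of the cocycle in the opposite direction.

An *orbit equivalence* between free probability-measure-preserving actions of $G$ on $X$ and of $H$ on $X'$ is a measure isomorphism $\Phi:X\to X'$ taking orbits onto orbits. Its cocycle is given by $\Phi(gx)=\kappa(g,x)\Phi(x)$, and $\varphi$-integrability is defined as above. An orbit equivalence gives a coupling with the same cocycle: on $X\times H$ put $g(x,h)=(gx,h-\kappa(g,x))$ and $h'(x,h)=(x,h+h')$, and use $X\times\{0\}$ as both fundamental domains.

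Finally, $\log^{(j)}$ is the $j$-fold iterated logarithm and $\Lambda_k(t)=\prod_{j=1}^k\log^{(j)}t$, with $\Lambda_0=1$. The chain rule gives
$$\big(\log^{(k+1)}t\big)'=\frac1{t\Lambda_k(t)}.\tag{2}$$

### Previous results

Let $n>m$. Delabie, Koivisto, Le Maître and Tessera [4] showed that there is no $t^\alpha$-integrable coupling from $\mathbb Z^n$ to $\mathbb Z^m$ when $\alpha>m/n$. They also constructed an orbit equivalence that is $t^{m/n}/(\log t)^{1+\varepsilon}$-integrable for all $\varepsilon>0$, and asked about the gauge $t^{m/n}/\log t$. Correia [3] excluded $t^{m/n}$. Jiao [6] answered the question with the following theorem, the main result of that paper.

**Theorem 1** ([6, Theorem 1.3 and Corollary 1.4]). *Let $n>m\ge1$ and $k\ge0$, and let $\varphi$ be a gauge equal to $t^{m/n}/\Lambda_k(t)$ for large $t$. Then no measure equivalence coupling, and hence no orbit equivalence, from $\mathbb Z^n$ to $\mathbb Z^m$ is $\varphi$-integrable.*

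Together with a construction on $p$-adic odometers [6, Theorem 1.6], this gives a classification.

**Theorem 2** ([6, Corollary 1.7]). *Let $n>m\ge1$ and $\alpha>0$, and let $(\beta_j)_{j\ge1}$ be a finitely supported sequence of nonnegative numbers. Let $\varphi$ be a gauge equal to $t^\alpha\prod_j(\log^{(j)}t)^{-\beta_j}$ for large $t$. A $\varphi$-integrable coupling from $\mathbb Z^n$ to $\mathbb Z^m$ exists if and only if either $\alpha<m/n$, or $\alpha=m/n$ and the first $\beta_j$ different from $1$ is greater than $1$. The same holds for orbit equivalence.*

To my knowledge, the only previous proof of Theorem 1 is Jiao's. It has four stages:

1. Pull back a random cube partition of $\mathbb Z^m$ to a finite box in $\mathbb Z^n$, and count the cut edges using the Bollobás–Leader edge-isoperimetric inequality [2] (Lemmas 3.1–3.3 of [6]).
2. Sum over dyadic scales to obtain an inequality for maps with large image (Lemmas 2.12 and 3.4).
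3. Use return times to show that the cocycle has large image with uniformly positive probability (Lemma 4.1).
4. Integrate and let the box grow.

### What is new

The main contribution is the self-contained proof of Theorem 1 in Section 2. It needs no isoperimetric inequality, random partition, dyadic decomposition or large-image lemma. It also gives the following extension of Theorem 2.

**Theorem 3.** *Let $n>m\ge1$, and let $\varphi$ be a gauge that is concave for large $t$. A $\varphi$-integrable coupling from $\mathbb Z^n$ to $\mathbb Z^m$ exists if and only if*
$$\int_1^\infty\frac{\varphi(t)}{t^{1+m/n}}\,dt<\infty.\tag{3}$$
*The same holds for orbit equivalence.*

Our counting argument is a stripped-down form of Bowen's volume growth argument [1, Appendix B], which was extended to subadditive gauges in [4, Theorem 3.1]. Applied to $\varphi$ itself, that argument gives only $\varphi(t)=O(t^{m/n})$ and misses the logarithms. The new observation is that nothing is lost if one applies it to each bounded gauge $\min(t,R)$ and integrates over $R$ afterwards.

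These truncations also occur in [6], where they bound separation probabilities and are summed over scales. Writing a concave function as a mixture of truncations is a classical device from majorization theory [5].

## 2. Proof of Theorem 1

Fix a coupling and put $\theta=m/n\in(0,1)$. Write
$$\tau_R(t)=\min(t,R),\qquad I(f)=\sum_{i=1}^n\int_X f\big(|\kappa(e_i,x)|\big)\,d\mu(x).$$

**Lemma 4.** *There is $c>0$ such that $I(\tau_R)\ge cR^{1-\theta}$ for all $R\ge1$.*

*Proof.* Some translate $g_0Y$ meets $X$ in a set $Z$ of measure $a>0$. The sets $gZ$, $g\in G$, are pairwise disjoint. Given $R\ge 1$, put
$$W=\bigcup_{h\in H,\ |h|\le R}hX,\qquad L=\Big(\frac{2(3R)^m}{a}\Big)^{1/n},\qquad \ell(g)=\int_X\tau_R\big(|\kappa(g,x)|\big)\,d\mu(x).$$

*Pigeonhole.* We have $\mu(W)\le(3R)^m$, and the cube $[0,L]^n$ contains more than $L^n$ points of $G$. So one of these points $g$ satisfies
$$\mu(gZ\cap W)\le (3R)^m/L^n=a/2 .$$
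Thus the set of $x\in Z$ with $gx\notin W$ has measure at least $a/2$. For such $x$ we have $|\kappa(g,x)|>R$. Hence $\ell(g)\ge aR/2$.

*Triangle inequality.* The function $h\mapsto\tau_R(|h|)$ is subadditive and $\star$ preserves measure, so $\ell$ is subadditive by (1). Since $g=\sum_i g_ie_i$ with $0\le g_i\le L$,
$$\frac{aR}{2}\le\ell(g)\le L\sum_{i=1}^n\ell(e_i)=L\cdot I(\tau_R).$$
As $L$ is a constant multiple of $R^\theta$, the lemma follows. ∎

*Proof of Theorem 1.* By (2), for large $t$,
$$u(t):=\frac{t\varphi'(t)}{\varphi(t)}=\theta-\sum_{j=1}^k\frac1{\Lambda_j(t)} .$$
So $u\to\theta$ and $tu'\to0$ as $t\to\infty$. It follows that $\varphi'\to0$ and that
$$t^2\varphi''/\varphi=u^2-u+tu'\longrightarrow-\theta(1-\theta)<0 .$$
Choose $b>0$ and a large $T\ge1$ such that $-\varphi''(R)\ge bR^{\theta-2}/\Lambda_k(R)>0$ for all $R\ge T$. Define
$$\psi(t)=\int_T^\infty\tau_R(t)\,\big(-\varphi''(R)\big)\,dR .$$
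For $t>T$ we have $\psi'(t)=\int_t^\infty(-\varphi''(R))\,dR=\varphi'(t)$, so $\psi-\varphi$ is bounded on $[0,\infty)$. By Tonelli's theorem, Lemma 4 and (2),
$$I(\psi)=\int_T^\infty I(\tau_R)\,\big(-\varphi''(R)\big)\,dR\ \ge\ bc\int_T^\infty\frac{dR}{R\,\Lambda_k(R)}=\infty .$$
Hence $I(\varphi)=\infty$, that is, $\int_X\varphi(|\kappa(e_i,x)|)\,d\mu=\infty$ for some $i$. No constant $c_{e_i}$ can make this integral finite, because $\varphi(t/C)\sim C^{-\theta}\varphi(t)$ for every $C>0$. ∎

## 3. The matching construction and the classification

For completeness we also prove the existence half of Theorem 2. The construction is the digit-regrouping map of [4, Theorem 6.12] and [6, Section 5]; we only shorten the verification.

**Proposition 5.** *Let $n,m\ge1$ be arbitrary and let $p$ be prime. There is an orbit equivalence $\Phi$ between the translation actions $\mathbb Z^n\curvearrowright\mathbb Z_p^n$ and $\mathbb Z^m\curvearrowright\mathbb Z_p^m$ that is $\varphi$-integrable for every gauge satisfying (3). The same holds for $\Phi^{-1}$, with $m$ and $n$ exchanged.*

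*Proof.* Put $P=p^m$ and $Q=p^n$. The digit sets $A=\{0,\dots,P-1\}^n$ and $B=\{0,\dots,Q-1\}^m$ both have $p^{mn}$ elements. Fix a bijection $\sigma:A\to B$ and define
$$\Phi\Big(\sum_{i\ge0}a_iP^i\Big)=\sum_{i\ge0}\sigma(a_i)Q^i\qquad(a_i\in A).$$
Under Haar measure the digits are independent and uniform, so $\Phi$ is a measure isomorphism.

Fix $g\in\mathbb Z^n$ and $j\ge0$, and let $x=\sum_i a_iP^i$ be Haar-random. The vector $\sum_{i<j}a_iP^i$ is uniform in the cube $\{0,\dots,P^j-1\}^n$. Adding $g$ takes it out of this cube with probability at most $n|g|P^{-j}$. If it stays inside, then $x$ and $x+g$ have the same digits from position $j$ on. In that case
$$\kappa(g,x):=\Phi(x+g)-\Phi(x)$$
lies in $\mathbb Z^m$ and has norm less than $Q^j$.

Letting $j\to\infty$ shows that $\Phi$ maps almost every orbit into an orbit. By symmetry so does $\Phi^{-1}$, so $\Phi$ is an orbit equivalence. We have also shown that $|\kappa(g,x)|\ge Q^j$ has probability at most $n|g|P^{-j}=n|g|Q^{-jm/n}$. Therefore
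$$\int\varphi\big(|\kappa(g,x)|\big)\,dx\le\varphi(1)+n|g|\sum_{j\ge0}\varphi(Q^{j+1})\,Q^{-jm/n}.$$
Since $\varphi$ is nondecreasing, the $j$th term of the series is at most a fixed constant times $\int_{Q^{j+1}}^{Q^{j+2}}\varphi(t)t^{-1-m/n}\,dt$. So the series converges by (3). The statement for $\Phi^{-1}$ follows by symmetry. ∎

For $k\ge1$ and $\varepsilon>0$, the substitution $s=\log^{(k)}t$ gives
$$\int^\infty\frac{dt}{t\,\Lambda_k(t)\,(\log^{(k)}t)^{\varepsilon}}=\int^\infty\frac{ds}{s^{1+\varepsilon}}<\infty.\tag{4}$$
So the single map $\Phi$ is $t^{m/n}\Lambda_k(t)^{-1}(\log^{(k)}t)^{-\varepsilon}$-integrable for all $k\ge1$ and $\varepsilon>0$, and likewise $\Phi^{-1}$ with exponent $n/m$. This is [6, Theorem 1.6].

*Proof of Theorem 2.* Let $k$ be the first index with $\beta_k\ne1$. It exists because the sequence is finitely supported.

Suppose that $\alpha>m/n$, or that $\alpha=m/n$ and $\beta_k<1$. Then $\varphi(t)\ge t^{m/n}/\Lambda_k(t)$ for large $t$. By Theorem 1 there is no $\varphi$-integrable coupling or orbit equivalence.

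In the remaining cases there is $\varepsilon>0$ such that $\varphi(t)\le t^{m/n}\Lambda_k(t)^{-1}(\log^{(k)}t)^{-\varepsilon}$ for large $t$. Then (3) holds by (4). Proposition 5 gives a $\varphi$-integrable orbit equivalence, and hence a $\varphi$-integrable coupling. ∎

## 4. The integral test

*Proof of Theorem 3.* Sufficiency is Proposition 5. For necessity, take a $\varphi$-integrable coupling. Replacing $\varphi(t)$ by $\varphi(t/C)$ with $C=\max_i c_{e_i}$ affects neither eventual concavity nor (3), so we may assume $I(\varphi)<\infty$.

Choose $T\ge1$ in the interior of a half-line on which $\varphi$ is concave. The right derivative $\varphi'$ is nonnegative, right-continuous and nonincreasing on $[T,\infty)$. Letting $R\to\infty$ in Lemma 4 gives $I(t\mapsto t)=\infty$. Since $I(\varphi)<\infty$, it follows that $\varphi'$ tends to $0$.

Let $\nu$ be the finite measure on $(T,\infty)$ with $\nu((t,\infty))=\varphi'(t)$ for $t\ge T$. As in Section 2, the function
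$$\psi(t)=\int\tau_R(t)\,d\nu(R)=\int_0^t\nu\big((s,\infty)\big)\,ds$$
differs from $\varphi$ by a bounded function. Direct integration gives
$$\int_0^\infty\frac{\tau_R(t)}{t^{1+\theta}}\,dt=\frac{R^{1-\theta}}{\theta(1-\theta)} .$$
By Tonelli's theorem and Lemma 4,
$$\theta(1-\theta)\int_0^\infty\frac{\psi(t)}{t^{1+\theta}}\,dt=\int R^{1-\theta}\,d\nu(R)\le\frac1c\int I(\tau_R)\,d\nu(R)=\frac{I(\psi)}{c}<\infty .$$
Since $\psi-\varphi$ is bounded, (3) follows. ∎

**Remark.** The obstruction uses only volume growth. Let $G$ and $H$ be finitely generated groups whose balls satisfy $\#B_G(r)\ge c_1r^n$ and $\#B_H(r)\le c_2r^m$ for $r\ge1$, where $n>m$ and $c_1,c_2>0$. Use word length on $H$, and define $I$ by summing over a finite symmetric generating set of $G$. In Lemma 4, replace the cube by $B_G(L)$, where $L$ is a sufficiently large constant multiple of $R^\theta$. The pigeonhole step again gives $g\in B_G(L)$ with $\ell(g)\ge aR/2$, and subadditivity again gives $\ell(g)\le L\cdot I(\tau_R)$. So Theorem 1 and the necessity of (3) in Theorem 3 hold for all couplings from $G$ to $H$.
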